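# A short self-contained proof of the Chiba–Furuya–Tsuchiya theorem on dominating cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiba, Furuya and Tsuchiya found five pairs of forbidden induced subgraphs that force a dominating cycle in a 2-connected graph, and showed that few other pairs can do so. We give a short proof that uses no outside results. In their hardest case, we show that the vertices of a longest cycle with no neighbour in a given nontrivial outside component form a path once twins are identified. A longer cycle then comes from inserting a matching. The proof also strengthens this case from "some longest cycle is dominating" to "every longest cycle is dominating".

## 1. Introduction

Graphs are finite and simple. A cycle is *dominating* if it contains an end of every edge. Write $F\prec G$ if $G$ has an induced subgraph isomorphic to $F$. A graph is *$\mathcal H$-free* if it has no induced subgraph isomorphic to a member of $\mathcal H$. Write $\mathcal H\le\mathcal H'$ if every member of $\mathcal H'$ has some member of $\mathcal H$ as an induced subgraph.

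We use the following graphs, where $+$ denotes the join and $P_n$ is the path on $n$ vertices.

- $N_{i,j,k}$ is a triangle with disjoint pendant paths of lengths $i,j,k\ge0$ at its three vertices. Put $B_{j,k}=N_{0,j,k}$ and $Z_k=N_{0,0,k}$. The *net* is $N_{1,1,1}$ and the *paw* is $Z_1$.
- $K_{1,3}^*$ is the claw $K_{1,3}$ with every edge subdivided once.
- $K_{1,3}^{**}$ is $P_5$ with a pendant vertex attached to its middle vertex.
- $W=K_1+3K_2$, $W^*=K_1+(K_1\cup2K_2)$, and $K_4^-$ is $K_4$ minus an edge.

We prove both main theorems of Chiba, Furuya and Tsuchiya [6], the first in a stronger form.

**Theorem 1.** *Let $\mathcal H$ be one of*
$$\{K_{1,3}^{**},Z_1\},\quad \{P_4,W\},\quad \{K_{1,3},N_{1,1,1}\},\quad \{K_{1,3},B_{1,2}\},\quad \{K_{1,3},Z_4\}.$$
*Then every longest cycle of a 2-connected $\mathcal H$-free graph is dominating.*

**Theorem 2.** *Let $\mathcal H$ be a pair of connected graphs. Suppose that every 2-connected $\mathcal H$-free graph of sufficiently large order has a dominating cycle. Then $\mathcal H\le\mathcal H'$, where $\mathcal H'$ is one of*
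$$\{K_{1,3},Z_4\},\ \{K_{1,3},B_{1,2}\},\ \{K_{1,3},N_{1,1,1}\},\ \{P_4,W\},\ \{K_{1,3}^*,Z_1\},\ \{P_5,W^*\},\ \{P_5,K_4^-\}.$$

### Previous work

The only earlier proof of these theorems that I know is the one in [6]. It treats the five pairs as follows.

- For $\{K_{1,3}^{**},Z_1\}$, it shows that *some* longest cycle is dominating. It first reduces to triangle-free graphs by Olariu's theorem [10]. It then chooses a longest cycle by three further extremal conditions and proves six claims, including an induction on "insertible paths".
- For $\{P_4,W\}$, it uses a consequence of Seinsche's decomposition theorem [12].
- For the net and $B_{1,2}$, it quotes Bedrossian's Hamiltonicity theorem [1]. The net case of that theorem is due to Duffus, Gould and Jacobson [8]; see also [2, 9, 13].
- For $Z_4$, it quotes Ryjáček's closure theorem [11] and the classification of non-Hamiltonian 2-connected $\{K_{1,3},Z_4\}$-free graphs by Brousek, Ryjáček and Favaron [5].

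The sequel [7] shows that the two pairs containing $P_5$ also force a dominating cycle. It leaves $\{K_{1,3}^*,Z_1\}$ open, and we do not settle that pair.

### What is new

The main simplification is Section 3. It handles $\{K_{1,3}^{**},Z_1\}$ with one lemma on distance layers and one insertion step. It needs no reduction to triangle-free graphs and no special choice of longest cycle, so the conclusion holds for *every* longest cycle.

Section 4 treats $\{P_4,W\}$ directly. A reader who accepts the Hamiltonicity results quoted in [6] needs only Sections 2–4 for Theorem 1. Section 5 replaces those results by direct arguments, so neither the closure nor the classification is needed. Section 6 proves Theorem 2 by a condensed form of the argument in [6], with essentially the same examples.

Several ingredients have precedents. The facts in Section 2 are standard, and inserting vertices two at a time appears in [6]. Shepherd [13] used distance layers for claw-free, net-free graphs. Reduction by twins is standard in structural work on triangle-free $K_{1,3}^{**}$-free graphs [3]. Lemma 4 uses reroutings of the kind found in Broersma and Veldman [4]. Extending a dominating induced cycle to a Hamilton cycle is an idea used by Brandstädt, Dragan and Köhler [2].

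## 2. Setup for Theorem 1

We write $a\sim b$ for adjacency. Suppose that $G$ is 2-connected and $\mathcal H$-free, and that $C$ is a longest cycle that is not dominating. Then $G-V(C)$ has a component $H$ with at least two vertices.

Let $S$ be the set of vertices of $C$ with a neighbour in $H$, and put $R=V(C)\setminus S$. Thus **there are no edges between $H$ and $R$**. For $s\in S$, let $H_s$ and $R_s$ be the sets of neighbours of $s$ in $H$ and in $R$.

Orient $C$. Write $z^+,z^{+2},\dots$ for the successors of $z$ and $z^-,z^{-2},\dots$ for its predecessors. The forward and backward arcs from $y$ to $z$ are $y\overrightarrow Cz$ and $y\overleftarrow Cz$.

By 2-connectivity, $|S|\ge2$. For $s\in S$, let $T_s$ be the part of $C$ strictly between $s$ and the next vertex of $S$.

Call distinct $u,v\in S$ a *good pair* if $|H_u\cup H_v|\ge2$. Some two cyclically consecutive members of $S$ form a good pair. Otherwise all the sets $H_s$ would equal one singleton, whose element would be a cut vertex.

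We have no further use for 2-connectivity. We may therefore delete the other components of $G-V(C)$ and assume that $V(G)=V(H)\cup S\cup R$.

Any two vertices of $S$ are joined by a path with nonempty interior in $H$. For a good pair, this path can be chosen with at least two interior vertices. Since $C$ is longest, we obtain:

> **(1)** A path in $G[V(C)]$ joining two distinct vertices of $S$ misses at least one vertex of $C$. If its ends form a good pair, it misses at least two.

In particular, $s^-,s^+\in R$ for every $s\in S$. If $u,v$ is a good pair, then both arcs between them have at least two interior vertices, and
$$u^+\not\sim v^+,\qquad u^{+2}\not\sim v^+,\qquad u^+\not\sim v^{+2}.\tag{2}$$
Indeed, such an edge $u^{+i}v^{+j}$ would give the path $u\overleftarrow Cv^{+j}u^{+i}\overrightarrow Cv$, which misses $i+j-2\le1$ vertices.

## 3. The pair $\{K_{1,3}^{**},Z_1\}$

Two vertices of a graph are *twins* if they have the same open neighbourhood.

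**Lemma 3.** *Let $s\in S$ and $F\subseteq R$. Let $L_i$ be the set of vertices at distance $i$ from $s$ in $G[F\cup\{s\}]$. Then each $L_i$ is independent and completely joined to $L_{i+1}$. In particular, for $i\ge1$, the vertices of $L_i$ are twins in $G[F]$.*

*Proof.* Choose $x\in H_s$ and a neighbour $x'$ of $x$ in $H$. Then $s\not\sim x'$, since otherwise $s,x,x',s^+$ induce a paw. Put $L_{-1}=\{x\}$ and $L_{-2}=\{x'\}$. The sets $L_{-2},L_{-1},L_0,\dots$ are the distance layers from $x'$ in $G[F\cup\{s,x,x'\}]$.

We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$ and let $a,b\in L_i$ be distinct. Take a path $awyz$ with $w\in L_{i-1}$, $y\in L_{i-2}$ and $z\in L_{i-3}$. By induction $b\sim w$. Hence $a\not\sim b$, since otherwise $a,b,w,y$ induce a paw.

If some $c\in L_{i+1}$ were adjacent to $a$ but not to $b$, then the path $cawyz$ and the vertex $b$ would induce $K_{1,3}^{**}$. So all vertices of $L_i$ have the same neighbours in $L_{i+1}$, namely all of $L_{i+1}$. ∎

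Let $[a]$ be the twin class of $a$ in $G[R]$. Let $\Gamma$ be the graph on these classes in which $[a]\sim[b]$ if and only if $a\sim b$. No two distinct vertices of $\Gamma$ are twins.

Lemma 3 with $F=R$ gives $[s^-]=[s^+]$ for all $s\in S$. Therefore:

> **(3)** If we follow an arc of $C$ and skip its vertices in $S$, the classes visited form a walk in $\Gamma$. The class changes only along edges of the arc with both ends in $R$.

In particular, $\Gamma$ is connected. Now fix $s\in S$, and let $F$ be a set of class representatives containing $s^+$. Then $G[F]\cong\Gamma$ is connected and has no distinct twins. So each nonempty layer in Lemma 3 is a single vertex, and:

> **(4)** $\Gamma$ is a path, and $[s^+]$ is an end of it for every $s\in S$.

Choose a good pair $u,v$ such that $v$ is the next vertex of $S$ after $u$. The path $Q=v\overrightarrow Cu$ and the path $T_u\subseteq R$ partition $V(C)$.

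The vertex $u^{+2}\in T_u$ is adjacent to $u^+$ but, by (2), not to $v^+$. Hence $[v^+]$ and $[u^+]=[u^-]$ are different, so they are the two ends of $\Gamma$. By (3), every edge of $\Gamma$ is represented by an edge of $Q$.

Let $ab$ be an edge of $T_u$. Then $Q$ has an edge $a'b'$ with $[a']=[a]$ and $[b']=[b]$, and we may replace this edge by the path $a'\,b\,a\,b'$. The new path still represents every edge of $\Gamma$, so the step can be repeated.

Insert in this way all edges of a maximum matching of the path $T_u$. The result is a $u$–$v$ path in $G[V(C)]$ that misses at most one vertex. This contradicts (1). ∎

## 4. The pair $\{P_4,W\}$

Every $s\in S$ is adjacent to all of $H$. Otherwise $H$ has an edge $xx'$ with $s\sim x$ and $s\not\sim x'$, and $s^+sxx'$ is an induced $P_4$. Hence every two vertices of $S$ form a good pair, and so $s^{+2}\in R$ for all $s\in S$.

Take distinct $u,v\in S$ and an edge $xx'$ of $H$. The graph induced by $u^+,u,x,v,v^+$ is connected and $P_4$-free. So the nonadjacent vertices $u^+,v^+$ have a common neighbour in it. This neighbour is not $x$, and by symmetry we may assume it is $u$.

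The paths $xuu^+u^{+2}$ and $xuv^+v^{+2}$ are not induced, so $u\sim u^{+2}$ and $u\sim v^{+2}$. Also $u^{+2}\not\sim v^{+2}$, since otherwise $u^+u^{+2}v^{+2}v^+$ is an induced $P_4$ by (2). Now $u$ and the three edges $xx'$, $u^+u^{+2}$, $v^+v^{+2}$ induce $W$, a contradiction. ∎

## 5. The three pairs containing the claw

Now $G$ is claw-free. The phrase "by $(r;a,b,c)$" means that otherwise these vertices would induce a claw with centre $r$.

For $s\in S$, the sets $H_s$ and $R_s$ are nonempty and have no edges between them, so both are cliques. In particular $s^-\sim s^+$, and hence $G[R]$ is connected.

Fix a good pair $u,v$. Let $P$ be a shortest $u$–$v$ path with all interior vertices in $H$. If $u\sim v$, then $P$ is the edge $uv$, and $H_u=H_v$. Indeed, each $x\in H_u$ is then adjacent to $v$ by $(u;x,v,u^+)$, because $u^+\not\sim v$ by Lemma 4(i) below.

Let $a_1$ be the last neighbour of $u$ on $T_u$, and put $a_2=a_1^+$ and $a_3=a_1^{+2}$. Define $b_1,b_2,b_3$ in the same way from $v$.

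**Lemma 4.**

(i) *For $s\in S$, the vertex $s^+$ has no neighbour in $S\setminus\{s\}$.*

(ii) *We have $a_2,a_3\in T_u$ and $b_2,b_3\in T_v$. Hence $u\not\sim a_2,a_3$ and $v\not\sim b_2,b_3$.*

(iii) *The only possible edges between $\{u,u^+,a_1,a_2,a_3\}$ and $\{v,v^+,b_1,b_2,b_3\}$ are $uv$ and $a_3b_3$.*

*Proof.* Let $\ell_s$ be the last vertex of $T_s$. Call $y\in T_s$ *$c$-reachable* if there are disjoint paths $X,Y$ in $G[T_s]$, with $X$ possibly empty, such that:

- $sXs^-$ is a path;
- $Y$ joins $y$ to $\ell_s$;
- $X\cup Y$ misses at most $c$ vertices of $T_s$.

There are two ways to use such a vertex.

(a) Suppose $y\sim t$ with $t\in S\setminus\{s\}$. Follow $sXs^-\overleftarrow C\ell_s$, bypassing $t$ by the edge $t^+t^-$. Then follow $Y$ to $y$ and finish at $t$. This $s$–$t$ path misses at most $c$ vertices of $C$.

(b) Suppose $s=u$ and $y\sim y'$, where $y'\in T_v$ is $c'$-reachable by paths $X',Y'$. Follow $uXu^-\overleftarrow C\ell_v$ and then $Y'$ to $y'$. Similarly, follow $vX'v^-\overleftarrow C\ell_u$ and then $Y$ to $y$. These two paths are disjoint. With the edge $yy'$ they form a $u$–$v$ path missing at most $c+c'$ vertices of $C$.

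The vertex $s^+$ is $0$-reachable, with $X$ empty and $Y=T_s$. So (a) and (1) give (i).

Let $t$ be the next vertex of $S$ after $u$. By (i) for the reverse orientation, $u\not\sim t^-$, so $a_2\in T_u$. As $R_u$ is a clique, $a_2$ is $0$-reachable, with $X=u^+\overrightarrow Ca_1$ and $Y=a_2\overrightarrow C\ell_u$. By (a) and (1), $a_2\not\sim t$, so $a_3\in T_u$. This proves (ii). Deleting $a_2$ from $Y$ shows that $a_3$ is $1$-reachable.

The vertex $a_1$ is also $0$-reachable. To see this, we may assume $a_1\ne u^+$. If $a_1^-\sim u$, take $X=u^+\overrightarrow Ca_1^-$ and $Y=a_1\overrightarrow C\ell_u$. Otherwise $a_1^-\sim a_2$ by $(a_1;u,a_1^-,a_2)$, and we take $X$ empty and $Y=a_1u^+\overrightarrow Ca_1^-a_2\overrightarrow C\ell_u$.

Thus $u^+,a_1,a_2$ are $0$-reachable and $a_3$ is $1$-reachable. The same holds on $T_v$. Since $u,v$ is a good pair, (iii) follows from (a), (b) and (1). ∎

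We use the non-adjacencies of Lemma 4 below without further mention.

### 5.1. $G$ is net-free or $B_{1,2}$-free

We find an induced cycle of length at least five and extend it to a Hamilton cycle.

Fix $x\in H_u$. Call $q\in R$ *far from $u$* if it has no neighbour in $\{u,a_1,a_2\}$, and define *far from $v$* symmetrically. Thus $b_1,b_2$ are far from $u$, and $a_1,a_2$ are far from $v$.

> **(5)** If $r\in R_u$ has a neighbour $q$ that is far from $u$, then $r\not\sim a_2$, and $u,a_1,r,x,a_2,q$ induce a net.

Indeed, $r\ne a_1$, so $ua_1r$ is a triangle, and $r\not\sim a_2$ by $(r;u,a_2,q)$.

It follows that $R_u\cap R_v=\emptyset$. For if $r$ lay in both sets, (5) would give a net with $q=b_1$, and its symmetric version would give $r\not\sim b_2$. Adding $b_2$ would give an induced $N_{1,1,2}$, which contains both the net and $B_{1,2}$.

If $u\sim v$, there is also no edge between $R_u$ and $R_v$. In this case $x,u,v,a_1,a_2,b_1$ induce $B_{1,2}$, so $G$ is net-free. By (5), neither $b_1$ nor $b_2$ has a neighbour in $R_u$. Nor does $v$, as $R_u\cap R_v=\emptyset$. So every vertex of $R_u$ is far from $v$, and by the symmetric version of (5) it has no neighbour in $R_v$.

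Let $Q$ be a shortest $u$–$v$ path with nonempty interior in $R$. It has at least two interior vertices, and at least three if $u\sim v$. Hence $D=P\cup Q$ is an induced cycle of length at least five. Number its vertices $z_i$ cyclically.

*No vertex is adjacent to all of $D$.* Such a vertex $w$ is not in $H$, since $D$ meets $R$. It is not in $R$, since $R_u\cap R_v=\emptyset$. So $w\in S$, and $u\sim v$ by $(w;u,v,w^+)$. But then $Q$ has two nonadjacent interior vertices, and both lie in the clique $R_w$.

*Every vertex has a neighbour on $D$.* Otherwise some $y$ is at distance two from $D$, through a vertex $w$. By claw-freeness at $w$, the neighbours of $w$ on $D$ form a clique. By claw-freeness on $D$, there is more than one of them. So they are two consecutive vertices, say $z_1,z_2$. Then $y,w,z_0,z_1,z_2,z_3$ induce a net and $y,w,z_1,z_2,z_3,z_4$ induce $B_{1,2}$, a contradiction.

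We can therefore assign to each $w\notin V(D)$ an index $i$ with $w\sim z_i$ and $w\not\sim z_{i-1}$. By claw-freeness at $z_i$, the vertices assigned $i$ form a clique together with $z_{i+1}$. Insert them between $z_i$ and $z_{i+1}$, for every $i$. This gives a Hamilton cycle of $G$, which is longer than $C$. ∎

### 5.2. $G$ is $Z_4$-free

**Case 1: $u\not\sim v$.** The induced path $uPvb_1b_2$ has length at least four. If $a_1\ne u^+$, this path and the triangle $uu^+a_1$ give an induced $Z_4$. So $a_i=u^{+i}$ for $i=1,2,3$. By interchanging $u,v$ and by reversing $C$, we see that Lemma 4 applies with $(a_i,b_i)=(u^{+i},v^{+i})$ and, in the reverse orientation, with $(a_i,b_i)=(u^{-i},v^{-i})$.

None of $v^+,v^{+2},v^{+3}$ is adjacent to $u$. Hence $v^+,v^{+2},u^{-2},u^-$ are distinct and occur in this order on $v\overrightarrow Cu$.

The triangle $uu^+u^-$ and the path $uPvv^+v^{+2}$ give an induced $Z_4$ unless $u^-$ is adjacent to $v^+$ or $v^{+2}$. If $u^-\sim v^+$, then $u^-\sim v^{+2}$ by $(v^+;v,v^{+2},u^-)$. So in either case $u^-\sim v^{+2}$. Symmetrically, $v^+\sim u^{-2}$.

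Now $v^{+2}\sim u^{-2}$ by $(v^+;v,v^{+2},u^{-2})$. The triangle $v^+v^{+2}u^{-2}$ and the path $v^+vPuu^+$ give an induced $Z_4$ unless $u^{-2}\sim u^+$. But then the path
$$u\,u^-\,v^{+2}\overrightarrow Cu^{-2}\,u^+\overrightarrow Cv^-\,v^+\,v$$
contains every vertex of $C$, contrary to (1).

**Case 2: $u\sim v$.** Since $u,v$ is a good pair, the clique $H_u=H_v$ has at least two vertices. Two of them form a triangle with $u$, and also with $v$. Therefore:

> **(6)** No induced path of length at least four starts at $u$ or $v$ and has all its other vertices in $R$.

We have $a_1\not\sim a_3$, since otherwise the triangle $a_1a_2a_3$ and the path $a_1uvb_1b_2$ induce $Z_4$. Likewise $b_1\not\sim b_3$. Applying (6) to $ua_1a_2a_3b_3$ gives $a_3\not\sim b_3$. So $a_1a_2a_3$ and $B=b_1b_2b_3$ are induced paths with no edges between them.

Take a shortest path from $u$ to $B$ in $G[R\cup\{u\}]$, and let $r\ne u$ be its last vertex before $B$. The predecessor of $r$ has no neighbour in $B$, so by claw-freeness $r$ is not adjacent to both $b_1$ and $b_3$. Hence $r$ is adjacent to exactly one end of some edge of $B$. The path from $u$ to $r$ extends along this edge to an induced path with two more vertices. By (6), $r\in R_u$, and so $r\sim a_1$.

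By (6) applied to $urb_1b_2b_3$, the vertex $r$ has a neighbour $b\in\{b_2,b_3\}$. Then $r\not\sim v$ by $(r;a_1,v,b)$, and $r\not\sim a_i$ for $i=2,3$ by $(r;u,a_i,b)$.

Symmetrically, some $r'\in R_v$ is adjacent to $b_1$ and to some $a\in\{a_2,a_3\}$, but to none of $u,b_2,b_3$. Thus $r'\ne r$, and $r'\not\sim r$ by $(r;u,b,r')$.

The graph induced by $\{u,r,b_1,b_2,b_3,r',a\}$ is connected. In it, the only neighbour of $u$ is $r$, and the only neighbour of $a$ is $r'$. As $r$ and $r'$ are distinct and nonadjacent, a shortest $u$–$a$ path in this graph has length at least four. This contradicts (6) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $\mathcal H=\{X,Y\}$. Choose $n\ge\max\{3,|V(X)|,|V(Y)|\}$ so that the hypothesis applies to all graphs of order at least $n$. Consider the following graphs, each with two distinguished vertices $p,q$.

- $G_1$ consists of three internally disjoint $p$–$q$ paths, each with $n$ interior vertices.
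- $G_2=2K_1+nK_2$ and $G_3=K_2+3K_n$, where $p,q$ are the vertices of the first summand.
- $G_4$ consists of the edge $pq$ and $n$ internally disjoint $p$–$q$ paths of length three.
- $G_5$ is $2K_1+2K_n$ with a new path of length three joining the vertices $p,q$ of $2K_1$.

In each, deleting $p,q$ leaves at least three components containing an edge. A cycle meets at most two of them, so no cycle is dominating.

For three more examples, take disjoint triangles $p_1p_2p_3$, $q_1q_2q_3$ and disjoint graphs $M_1,M_2,M_3$.

- In $G_6$, each $M_i$ is a $P_n$, with one end joined to $p_i$ and the other to $q_i$.
- In $G_7$, each $M_i$ is a $K_n$, completely joined to $p_i$ and $q_i$.
- $G_8$ is $G_7$ with the three edges $p_iq_i$ added.

These three graphs are claw-free. A dominating cycle would pass through each $M_i$ exactly once, between $p_i$ and $q_i$, and would use no edge $p_iq_i$. Its edges in the triangle $p_1p_2p_3$ would then form a perfect matching, which is impossible.

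All eight graphs are 2-connected and have at least $n$ vertices, so each contains $X$ or $Y$ as an induced subgraph. A connected induced subgraph of $G_6$ with at most $n$ vertices cannot meet both triangles, so it is a path or some $N_{i,j,k}$.

If $X\prec P_3$ or $Y\prec P_3$, then $\mathcal H\le\{K_{1,3},Z_4\}$. Two cases remain.

**Case 1: one of the graphs, say $X$, is the claw.** Then $Y\prec G_6,G_7,G_8$.

The graph $G_7$ is $B_{2,2}$-free. No two vertices of $B_{2,2}$ have the same closed neighbourhood, so a copy uses at most one vertex of each $M_i$. Its triangle is then, say, $p_1p_2p_3$. Its two leaves lie in $\{q_1,q_2,q_3\}$ and so are adjacent, a contradiction.

The graph $G_8$ is $\{P_7,N_{1,1,2},B_{1,3}\}$-free. Note that every vertex with two nonadjacent neighbours lies in the prism formed by the $p_i$ and $q_i$. The prism has no induced $P_5$, which excludes $P_7$. In a copy of $N_{1,1,2}$ or $B_{1,3}$, the triangle has at least two vertices in the prism. It is not $p_1p_2p_3$ or $q_1q_2q_3$, because every vertex of $G_8$ has a neighbour in each of these. So it is $p_iq_im$ with $m\in M_i$. No pendant path can start at $m$, which excludes $N_{1,1,2}$. Every prism vertex is adjacent to $p_i$ or $q_i$, which excludes a pendant path of length three.

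If $Y$ is a path, it has at most six vertices, so $Y\prec Z_4$. Otherwise $Y=N_{i,j,k}$ with $i\le j\le k$. If $i\ge1$, then $Y=N_{1,1,1}$. If $i=0<j$, then $Y\prec B_{1,2}$. If $j=0$, then $Y\prec Z_4$, since $P_7\prec Z_5$.

**Case 2: neither graph is an induced subgraph of the claw.** By $G_1$, we may assume that $X$ is a path or a subdivided claw. Then $P_4\prec X$. The graphs $G_2$ and $G_3$ are $P_4$-free, so both contain $Y$.

Since $Y\prec G_3$, the graph $Y$ has no induced $C_4$ or $K_{1,4}$. If a copy of $Y$ in $G_2$ contains both $p$ and $q$, its other vertices form a clique, and $Y=K_4^-$. Otherwise $Y\prec K_1+nK_2$, and so $Y\prec W$. As $Y\not\prec K_{1,3}$, in both cases $Y$ has a triangle and a vertex adjacent to all the others.

The graph $G_4$ is bipartite, so $X\prec G_4$. An induced subtree of $G_4$ containing both $p$ and $q$ has all its other vertices as leaves. Any other induced subtree consists of paths of length at most two from one centre. As $X$ is a path or a subdivided claw, it follows that $X\prec K_{1,3}^*$.

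If $X$ contains a claw, then $Y\prec G_6$. So $Y$ is an $N_{i,j,k}$ with a vertex adjacent to all the others. Hence $Y\prec Z_1$ and $\mathcal H\le\{K_{1,3}^*,Z_1\}$.

Otherwise $X$ is $P_4$ or $P_5$. If $Y=K_4^-$, then $\mathcal H\le\{P_5,K_4^-\}$. If $Y$ is a proper induced subgraph of $W$, then $\mathcal H\le\{P_5,W^*\}$.

Finally, let $Y=W$. No neighbourhood in $G_5$ contains an induced $3K_2$, so $X\prec G_5$. But $G_5$ is $P_5$-free: it arises from $C_5$ by repeatedly duplicating vertices, whereas no two vertices of $P_5$ have the same open or closed neighbourhood. Hence $\mathcal H=\{P_4,W\}$. ∎
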